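\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Pure equilibria for deterministic mean field games\\ with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study deterministic mean field games with smooth state constraints, in which the agents control their velocity, their acceleration, or more generally the input of a control-affine system. Such games are usually solved in a relaxed sense, which lets agents with the same initial state follow different paths. We prove that relaxation is unnecessary when the initial distribution is absolutely continuous. Pure equilibria, in which the trajectory is a function of the initial state, exist, and every relaxed equilibrium has the same time marginals as a pure one. This holds although every agent may have a continuum of optimal trajectories. The main point is that optimal trajectories merge at the place where they first become able to branch. An example shows that the result fails for some singular initial distributions, even ones which charge no Lipschitz hypersurface.
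\end{abstract}

\section{Introduction}

Mean field games (MFGs), see Lasry and Lions \cite{LL}, describe Nash equilibria among a continuum of agents, each of whom solves an optimal control problem depending on the distribution $m(t)$ of the population. We are concerned with deterministic games with regularizing couplings. Suppose first that there is no state constraint and that the initial distribution $m_0$ is absolutely continuous. Then almost every agent has exactly one optimal trajectory, and
\begin{equation}\label{eq:pure}
m(t)=\Phi_t\sharp m_0,\qquad\text{where $t\mapsto\Phi_t(z)$ is an optimal trajectory issued from $z$.}
\end{equation}
See \cite{Card} when the control is the velocity and \cite{AMMT1} when it is the acceleration. An equilibrium of the form \eqref{eq:pure} is called \emph{pure}.

Under state constraints, optimal trajectories may fail to be unique for a set of initial states of positive measure. For this reason, Cannarsa and Capuani \cite{CC} replaced \eqref{eq:pure} by a \emph{relaxed} equilibrium, which is a probability measure on optimal trajectories. They proved its existence when the agents control their velocity, and the associated system of PDEs was obtained in \cite{CCC}. Nonsmooth domains and minimal-time games are treated in \cite{GMS,SM}. With control on the acceleration, the value function is no longer locally bounded near the boundary. Achdou, Mannucci, Marchi and Tchou \cite{AMMT2} constructed relaxed equilibria in this case, under a restriction on the support of $m_0$ or, in dimension one, on the running cost. Achdou \cite{Ach} removed these restrictions in smooth convex domains.

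These works leave open whether an equilibrium of the original form \eqref{eq:pure} exists. To our knowledge, this is known only when the individual problem has a unique solution, for instance by convexity, see \cite[Section 2]{GMS}. The purification theorems of game theory do not settle the question. With uncountably many actions, they require that the agents have diffuse private information beyond what enters their payoffs, see the nowhere equivalence condition of He, Sun and Sun \cite{HSS}. Here the only private information is the initial state, and all of it enters the control problem.

\subsection{Our program}

We show that \eqref{eq:pure} remains valid under state constraints. Consider for instance the model of \cite{AMMT2}. The set $\Omega\subset\R^n$ is a smooth bounded domain or a convex polygon, and an agent minimizes
\[
\int_0^T\Big(\tfrac12|\ddot\xi|^2+F[m(t)](\xi,\dot\xi)\Big)dt+G[m(T)](\xi(T),\dot\xi(T))
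\qquad\text{subject to }\xi(t)\in\overline\Omega .
\]
Suppose that $F$ and $G$ are bounded, continuous, and uniformly $C^{1,1}$ in the state. Then, \emph{for every absolutely continuous probability $m_0$ on $\Omega\times\R^n$, a pure equilibrium exists, and every relaxed equilibrium has the same marginals $m(t)$ as a pure one.} No convexity or monotonicity of the couplings is needed, and no condition on the support of $m_0$. Theorem \ref{th:mfg} gives this for general control-affine dynamics with finitely many regular constraints of arbitrary orders. In particular it covers control on the velocity. It also yields exact pure Nash equilibria for any finite number of players.

The data are assumed smoother than in the existence theorems for relaxed equilibria. The controls are unconstrained and their cost has quadratic growth. Bounded controls are not covered.

\paragraph{Merging at the boundary.}
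For almost every initial state, all the optimal trajectories coincide until they reach the boundary. With control on the acceleration, they arrive there tangentially. The time and state of arrival thus range over a manifold of dimension $2n-1$, whereas the initial state has $2n$ coordinates. We prove that one coordinate is really lost: the conditional law of the initial state, given the time and state of arrival, has no atoms. Counting dimensions is not enough for this, since a measurable map into a space of lower dimension can be injective. The proof rests on a semiconcavity estimate for the value function along the manifold of contact points. The lost coordinate has no effect on future costs, so the agent can use it in place of a random draw.

\paragraph{Constraints of order one.}
With control on the velocity, nothing need be lost on arrival at a smooth part of the boundary, and branching can occur at once. We show that almost every such contact is nondegenerate, so that trajectories branch only by sliding along the boundary for different lengths of time. Agents who slide along the same curve form a queue. We serve this queue in batches, which makes the agents merge before they separate and does not change $m(t)$.

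\paragraph{Related ideas.}
Rearranging mass along boundary arcs is an idea from optimal transport around a convex obstacle, see Cardaliaguet and Jimenez \cite{CJ} and Cavalletti \cite{Cav}. These are the closest earlier results that we know. They concern geodesic costs, and only two marginals are prescribed. The use of atomless conditional laws for purification is classical \cite{HSS}, as is Minty's parametrization of monotone sets \cite{AA}.

\subsection{Organization of the paper}

Section \ref{sec:oc} states the main result in terms of optimal control and establishes upper bounds for the value function. Section \ref{sec:merge} studies how optimal trajectories meet the boundary, and Section \ref{sec:proof} completes the proof. Section \ref{sec:mfg} contains the applications to games. Section \ref{sec:ex} gives an explicit one dimensional example.

\section{State constrained optimal control problems}\label{sec:oc}

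\subsection{Setting and notation}

Fix $T>0$. The state $\gamma(t)\in\R^N$ obeys
\begin{equation}\label{eq:dyn}
\dot\gamma=b(\gamma)+B(\gamma)\alpha,\qquad \alpha\in L^2(0,T;\R^d),
\end{equation}
and must remain in $\Xi=\{z: h^j(z)\ge0\text{ for all }j\}$, where $j$ ranges over a finite set. Put
\[
I(z)=\{j:h^j(z)=0\},\quad \partial\Xi=\{z\in\Xi: I(z)\neq\emptyset\},\quad \Xi^\circ=\Xi\setminus\partial\Xi,\quad h^j_i=(b\cdot\nabla)^ih^j .
\]

\begin{assumption}\label{as:dyn}
The maps $b,B,h^j$ are $C^\infty$, and $b,B$ have at most linear growth. For each $j$, there are an integer $q_j\ge1$, called the order of the constraint, and an open neighborhood $U_j$ of $\Xi\cap\{h^j=0\}$, such that $B^T\nabla h^j_i=0$ in $U_j$ for $0\le i\le q_j-2$. For every $z\in\Xi$, the vectors
\[
a_j(z)=B(z)^T\nabla h^j_{q_j-1}(z),\qquad j\in I(z),
\]
are linearly independent.
\end{assumption}

\begin{remark}\label{rem:ex}
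This is the usual regularity condition for state constraints, see \cite{BH}. Let $\overline\Omega\subset\R^n$ be defined by finitely many smooth inequalities whose active gradients are independent, as is the case for a smooth domain, an interval or a convex polygon. The assumption then holds for the system $\xi^{(q)}=\alpha$, $\xi(t)\in\overline\Omega$, with $z=(\xi,\dots,\xi^{(q-1)})$ and $q_j=q$. The cases $q=1$ and $q=2$ are the dynamics of \cite{CC} and \cite{AMMT2}.
\end{remark}

Along a trajectory we write $\eta^j(t)=h^j(\gamma(t))$. As long as $\gamma$ stays in $U_j$,
\begin{equation}\label{eq:jets}
(\eta^j)^{(i)}=h^j_i(\gamma)\quad(i<q_j),\qquad (\eta^j)^{(q_j)}=h^j_{q_j}(\gamma)+a_j(\gamma)\cdot\alpha .
\end{equation}
The gradients $\nabla h^j_i(z)$, $j\in I(z)$, $i<q_j$, are linearly independent. Indeed, by induction on $k$, the pairing of $\nabla h^j_i$ with the iterated Lie brackets $\mathrm{ad}_b^kB$ equals $0$ if $i+k<q_j-1$ and $(-1)^ka_j$ if $i+k=q_j-1$. Testing a linear relation with $k=0,1,\dots$ shows successively that its coefficients vanish. In particular, $\partial\Xi$ is Lebesgue negligible.

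A point $z\in\partial\Xi$ is called \emph{simple} if $I(z)=\{j\}$ with $q_j=1$, and \emph{multiple} otherwise. The multiple points form a closed set. With control on the acceleration, every point of $\partial\Xi$ is multiple.

\begin{assumption}\label{as:cost}
The function $L(z,\alpha)$ is $C^\infty$, and $L\ge c_0|\alpha|^2-1/c_0$ for some $c_0>0$. For $z$ in any compact set, there is a constant $C$ such that
\[
C^{-1}\mathrm{Id}\le L_{\alpha\alpha}\le C\,\mathrm{Id},\qquad |L_{z\alpha}|\le C(1+|\alpha|),\qquad |L_{zz}|\le C(1+|\alpha|^2).
\]
The functions $\ell:\R^N\times[0,T]\to\R$ and $g:\R^N\to\R$ are continuous, and bounded from below for $z\in\Xi$. Their gradients in $z$ are continuous, and locally Lipschitz in $z$ uniformly in $t$.
\end{assumption}

Let $\Gamma=C([0,T];\Xi)$, with the uniform distance, and let $e_t(\gamma)=\gamma(t)$. Define
\[
J_t(\gamma)=\inf_\alpha\int_t^T\big(L(\gamma,\alpha)+\ell(\gamma,s)\big)ds+g(\gamma(T)),\qquad
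u(z,t)=\inf_{\gamma\in\Gamma,\ \gamma(t)=z}J_t(\gamma),
\]
where $\alpha$ ranges over the controls which generate $\gamma$ on $[t,T]$, and $\inf\emptyset=+\infty$. A trajectory is \emph{optimal} if $J_0(\gamma)=u(\gamma(0),0)<\infty$. The set of those issued from $z$ is $\Gamma^{\rm opt}[z]$.

By the direct method, these infima are attained when finite, $(\gamma,t)\mapsto J_t(\gamma)$ and $u$ are lower semicontinuous, and $\{\gamma:\gamma(0)\in D,\ J_0(\gamma)\le C\}$ is compact if $D$ is compact. We shall also use the dynamic programming principle. If $\gamma$ is optimal, then $J_t(\gamma)=u(\gamma(t),t)$, and $\gamma$ remains optimal when its restriction to $[t,T]$ is replaced by any other minimizer for $u(\gamma(t),t)$.

Assumptions \ref{as:dyn} and \ref{as:cost} are in force throughout the paper.

\begin{theorem}\label{th:main}
Let $\mu\in\cP(\Gamma)$ be concentrated on optimal trajectories, and suppose that $m_0=e_0\sharp\mu$ is absolutely continuous. There exists a Borel map $\Phi:\Xi\to\Gamma$ such that $\Phi(z)\in\Gamma^{\rm opt}[z]$ for $m_0$-almost every $z$, and
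\[
(e_t\circ\Phi)\sharp m_0=e_t\sharp\mu\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\subsection{Optimality conditions}

Set $H(z,p)=\min_\alpha\{p\cdot(b(z)+B(z)\alpha)+L(z,\alpha)\}$. This function is smooth, and
\begin{equation}\label{eq:Hpp}
H_{pp}=-BL_{\alpha\alpha}^{-1}B^T,
\end{equation}
with $L_{\alpha\alpha}$ evaluated at the minimizing $\alpha$. Results like the following one are well known, see \cite{Hag,BH}. We give a proof because $\ell$ is only continuous in time.

\begin{proposition}\label{pr:pmp}
Let $\gamma$ be optimal, with optimal control $\alpha$ and $\gamma(0)\in\Xi^\circ$. There are finite nonnegative measures $\nu^j$ carried by $\{t:\eta^j(t)=0\}$ and a left continuous function $p$ of bounded variation such that
\begin{gather}
p(t)=\nabla g(\gamma(T))+\int_t^T\big(H_z(\gamma,p)+\nabla\ell(\gamma,s)\big)ds-\sum_j\int_{[t,T]}\nabla h^j(\gamma)\,d\nu^j,\label{eq:adj}\\
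L_\alpha(\gamma,\alpha)=-B(\gamma)^Tp,\qquad\text{hence}\qquad\dot\gamma=H_p(\gamma,p).\label{eq:stat}
\end{gather}
The control $\alpha$ is Lipschitz in $(0,T)$. If $q_j=1$, then $\nu^j$ is absolutely continuous on $[0,T)$.
\end{proposition}

The proof uses the following construction of competitors.

\begin{lemma}\label{le:track}
Let $\gamma\in\Gamma$ be generated by $\alpha\in L^2$, and let $s\in[0,T)$. There are $\rho,C>0$ with the following property. Suppose that $t_0\in[0,T)$, $|t_0-s|\le\rho$, $z\in\R^N$, and that the functions $\phi^j\in W^{q_j,2}(t_0,T)$ satisfy
\begin{gather}
(\phi^j)^{(i)}(t_0)=h^j_i(z)-h^j_i(\gamma(t_0))\qquad\text{for } j\in I(\gamma(s)),\ i<q_j,\label{eq:match}\\
\delta:=|z-\gamma(t_0)|+\sum_j\|\phi^j\|_{W^{q_j,2}}\le\rho.\notag
\end{gather}
Then \eqref{eq:dyn} has a solution $(\tilde\gamma,\tilde\alpha)$ on $[t_0,T]$ with $\tilde\gamma(t_0)=z$ and $\|\tilde\gamma-\gamma\|_\infty+\|\tilde\alpha-\alpha\|_{L^2}\le C\delta$, such that for every $j$ and $t$, either $h^j(\tilde\gamma(t))=\eta^j(t)+\phi^j(t)$, or $h^j(\tilde\gamma(t))$ and $\eta^j(t)$ are both positive.
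\end{lemma}

\begin{proof}
For small $\rho$, compactness gives times $s_0=\max(0,s-\rho)<s+\rho<s_1<\dots<s_M=T$ and index sets $I_k$, with $I_0=I(\gamma(s))$, such that the following holds on $[s_k,s_{k+1}]$: $\eta^j>0$ for $j\notin I_k$, $\gamma\in U_j$ for $j\in I_k$, and the vectors $a_j(\gamma)$, $j\in I_k$, are independent. Replace $s_0$ by $t_0$. We build $\tilde\gamma$ on these intervals in turn, assuming that $|\tilde\gamma(s_k)-\gamma(s_k)|\le C\delta$.

For $j\in I_k$, we choose a target $\psi^j$ with $(\psi^j)^{(i)}(s_k)=h^j_i(\tilde\gamma(s_k))$ for $i<q_j$. If $k=0$ or $j\in I_{k-1}$, take $\psi^j=\eta^j+\phi^j$. Otherwise $\eta^j(s_k)>0$. We then add to $\eta^j+\phi^j$ a polynomial with coefficients $O(\delta)$, multiplied by a fixed cutoff function which equals $1$ near $s_k$, is supported where $\eta^j>0$, and vanishes near $s_{k+1}$.

Use the feedback $\tilde\alpha=\alpha+\sum_{j\in I_k}r_ja_j(\tilde\gamma)$, where the $r_j$ solve the invertible linear system
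\[
h^j_{q_j}(\tilde\gamma)+a_j(\tilde\gamma)\cdot\tilde\alpha=(\psi^j)^{(q_j)},\qquad j\in I_k .
\]
By \eqref{eq:jets},
\[
|\tilde\alpha-\alpha|\le C(1+|\alpha|)|\tilde\gamma-\gamma|+C\sum_{j\in I_k}|(\psi^j-\eta^j)^{(q_j)}| .
\]
For small $\delta$, Gronwall's lemma shows that $\tilde\gamma$ exists on the whole interval and satisfies the stated estimate. By \eqref{eq:jets} again, $h^j(\tilde\gamma)=\psi^j$ for $j\in I_k$. Where $j\notin I_k$ or $\psi^j\ne\eta^j+\phi^j$, the function $\eta^j$ is bounded from below by a fixed positive constant, so $h^j(\tilde\gamma)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pmp}]
\emph{Step 1: multipliers.} The cost and the maps $\alpha\mapsto\eta^j\in C([0,T])$ are $C^1$ on $L^2$. Apply Lemma \ref{le:track} with $s=t_0=0$, $z=\gamma(0)$ and $\phi^j\equiv\eps$. The derivative of $\eta^j$ in the direction $\tilde\alpha-\alpha$ equals $\eps+o(\eps)>0$ on $\{\eta^j=0\}$. This is the Mangasarian--Fromovitz condition. The multiplier rule \cite[Chapter 3]{BS} therefore provides measures $\nu^j\ge0$, carried by $\{\eta^j=0\}$, such that $\alpha$ is a critical point of the cost minus $\sum_j\int\eta^jd\nu^j$. In terms of the adjoint state, this is \eqref{eq:adj}--\eqref{eq:stat}. Since $p$ is bounded, so is $\alpha$, and $\gamma$ is Lipschitz.

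\emph{Step 2: $\alpha\in W^{1,2}_{\rm loc}(0,T)$.} In the rest of the proof, sums run over the indices with $q_j=1$. For the other indices, $B^T\nabla h^j=0$ on the support of $\nu^j$. Hence $\Lambda=L_\alpha(\gamma,\alpha)$ satisfies
\begin{equation}\label{eq:dLambda}
d\Lambda=O(1)\,dt-\sum a_j(\gamma)\,d\nu^j .
\end{equation}
Write $\Delta f(t)=f(t+\eps)-f(t)$ and $n^j(t)=\nu^j([t,t+\eps))$. Then $\Delta\Lambda=-\sum n^ja_j(\gamma)+O(\eps)$ and $a_j(\gamma)\cdot\Delta\alpha=\Delta\dot\eta^j+O(\eps)$. The uniform convexity of $L$ gives
\[
C^{-1}|\Delta\alpha|^2\le-\sum n^j\Delta\dot\eta^j+C\eps\Big(\sum n^j+|\Delta\alpha|\Big).
\]
Let $0\le\chi\in C_c^\infty(0,T)$. By Fubini's theorem, and since $\dot\eta^j$ is bounded,
\[
\int\chi\,n^j\Delta\dot\eta^j\,dt=\int\chi(s)\big(\eta^j(s+\eps)-2\eta^j(s)+\eta^j(s-\eps)\big)d\nu^j(s)+O(\eps^2)\ge-C\eps^2 .
\]
The inequality holds because $\eta^j$ is nonnegative and vanishes on the support of $\nu^j$. Since $\int n^jdt\le C\eps$, we obtain $\int\chi|\Delta\alpha|^2dt\le C\eps^2$, as required.

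\emph{Step 3: Lipschitz continuity.} By Step 2, \eqref{eq:dLambda} and the independence of the $a_j$, each $\nu^j$ with $q_j=1$ has a density $\dot\nu^j$ in $(0,T)$, and it vanishes near $0$. We have $L_{\alpha\alpha}\dot\alpha=-\sum\dot\nu^ja_j+O(1)$, so that $\sum\dot\nu^j\le C(1+|\dot\alpha|)$. Almost everywhere on $\{\eta^j=0\}$, we have $\ddot\eta^j=0$, hence $a_j\cdot\dot\alpha=O(1)$. Taking the scalar product of the equation with $\dot\alpha$ gives $|\dot\alpha|^2\le C(1+|\dot\alpha|)$.
\end{proof}

From now on, each optimal trajectory issued from $\Xi^\circ$ is equipped with such a triple $(\alpha,p,\nu)$. The choice need not be measurable.

\subsection{Upper bounds for the value function}

For $\bar z\in\partial\Xi$ and $j\in I(\bar z)$, let $c_j\in\{1,\dots,q_j\}$ be the largest integer such that $h^j_i(\bar z)=0$ for all $i<c_j$. Near $\bar z$, the set
\[
\Sigma(\bar z)=\{z: h^j_i(z)=0\ \text{ for } j\in I(\bar z),\ i<c_j\}
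\]
is a submanifold of codimension $c=\sum c_j$. Although $u$ may be unbounded near $\bar z$, it obeys a one-sided second order expansion along $\Sigma(\bar z)$.

\begin{proposition}\label{pr:upper}
Let $\gamma$ be optimal with $\gamma(0)\in\Xi^\circ$. Let $s\in[0,T)$ and $\bar z=\gamma(s)$. There is a constant $C$, depending on $\gamma$ and $s$, such that the following holds whenever $z\in\Xi$ and $\eps:=|t-s|+|z-\bar z|\le1/C$.
\begin{enumerate}
\item If $s=t=0$, then
\begin{equation}\label{eq:up0}
u(z,0)\le u(\bar z,0)+p(0)\cdot(z-\bar z)+C\eps^2 .
\end{equation}
\item If $\bar z\in\partial\Xi$ and $z\in\Sigma(\bar z)$, then
\begin{equation}\label{eq:up1}
u(z,t)\le u(\bar z,s)+p(s)\cdot(z-\bar z)-H(\bar z,p(s))(t-s)-\int_s^t\ell(\bar z,r)\,dr+C\eps^2 .
\end{equation}
\item If $\bar z$ is simple and $I(\bar z)=\{j\}$, then
\begin{equation}\label{eq:up2}
u(z,t)\le u(\gamma(t),t)+p(t)\cdot(z-\gamma(t))+C|z-\gamma(t)|^2+C|h^j(z)-\eta^j(t)| .
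\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:track} with $t_0=t$ and functions such that $\eta^j+\phi^j\ge0$. Then $\tilde\gamma$ stays in $\Xi$. Expand the cost and the dynamics to first order around $(\gamma,\alpha)$. The remainders are $O(\delta^2)$. Integrating $d\big(p\cdot(\tilde\gamma-\gamma)\big)$ over $[t,T]$ and using \eqref{eq:adj}--\eqref{eq:stat}, we get
\[
J_t(\tilde\gamma)-J_t(\gamma)\le p(t)\cdot(z-\gamma(t))+\sum_j\int_{[t,T]}\nabla h^j(\gamma)\cdot(\tilde\gamma-\gamma)\,d\nu^j+C\delta^2 .
\]
On the support of $\nu^j$, the last integrand equals $\phi^j+O(\delta^2)$. Therefore
\begin{equation}\label{eq:comp}
u(z,t)\le u(\gamma(t),t)+p(t)\cdot(z-\gamma(t))+\sum_j\int_{[t,T]}\phi^jd\nu^j+C\delta^2 .
\end{equation}
The choice $\phi^j=0$ gives \eqref{eq:up0}.

In the other two cases $s>0$. We take $\phi^j=0$ for $j\notin I(\bar z)$. Fix a compact interval $O\subset(0,T)$ around $s$ on which $\gamma\in U_j$ for all $j\in I(\bar z)$. Let $0\le\chi\le1$ be a smooth function, equal to $1$ near $s$ and supported in the interior of $O$. By Proposition \ref{pr:pmp} and \eqref{eq:jets}, $\eta^j\in W^{q_j+1,\infty}(O)$ for $j\in I(\bar z)$.

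\emph{Proof of \eqref{eq:up1}.} For $j\in I(\bar z)$, define $\phi^j$ by
\[
(\eta^j+\phi^j)(r)=\eta^j\big(r-(t-s)\chi(r)\big)\,\big(1+\chi(r)Q^j(r)\big),
\]
where the polynomial $Q^j$ is chosen so that \eqref{eq:match} holds. If $c_j=q_j$, take $Q^j=0$. If $c_j<q_j$, the conditions of order $i<c_j$ hold automatically. The remaining ones form a triangular system for the derivatives of $Q^j$ at $t$ of order less than $q_j-c_j$. Its diagonal entries are nonzero multiples of $h^j_{c_j}(\bar z)\neq0$, so we can take $Q^j$ with coefficients $O(\eps)$.

For small $\eps$, we then have $\eta^j+\phi^j\ge0$ and $\delta\le C\eps$. At its zeros in $O$, the nonnegative $C^{1,1}$ function $\eta^j$ has zero derivative. Hence $\phi^j\le C\eps^2$ on the support of $\nu^j$, and the last two terms of \eqref{eq:comp} are at most $C\eps^2$.

By \eqref{eq:adj}, $p(t)-p(s)$ is, up to $O(\eps)$, a combination with bounded coefficients of the vectors $\nabla h^j(\bar z)$, $j\in I(\bar z)$. Moreover,
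\[
\nabla h^j(\bar z)\cdot(z-\gamma(t))=h^j(z)-\eta^j(t)+O(\eps^2)=O(\eps^2).
\]
Since $\alpha$ is Lipschitz, it follows that
\begin{align*}
p(t)\cdot(z-\gamma(t))&=p(s)\cdot(z-\bar z)-p(s)\cdot\dot\gamma(s)(t-s)+O(\eps^2),\\
u(\gamma(t),t)&=u(\bar z,s)-L(\bar z,\alpha(s))(t-s)-\int_s^t\ell(\bar z,r)dr+O(\eps^2).
\end{align*}
As $p(s)\cdot\dot\gamma(s)+L(\bar z,\alpha(s))=H(\bar z,p(s))$, this proves \eqref{eq:up1}.

\emph{Proof of \eqref{eq:up2}.} Put $a=h^j(z)-\eta^j(t)$ and $\phi^j=\chi\max(a,-\eta^j)$. Then $\phi^j(t)=a$, $\eta^j+\phi^j\ge0$ and $|\phi^j|\le|a|$. Since $\eta^j$ is nonnegative and $C^{1,1}$ on $O$, it satisfies $|\dot\eta^j|^2\le C\eta^j$ on the support of $\chi$. Hence $\|\phi^j\|^2_{W^{1,2}}\le C|a|$, and \eqref{eq:up2} follows from \eqref{eq:comp}.
\end{proof}

\section{Optimal trajectories at the boundary}\label{sec:merge}

\subsection{Free arcs and sliding arcs}

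An optimal trajectory issued from $\Xi^\circ$ is said to be \emph{free up to $s$} if $\nu^j([0,s))=0$ for all $j$. In this case $(\gamma,p)$ solves on $[0,s]$ the system
\begin{equation}\label{eq:free}
\dot z=H_p(z,p),\qquad \dot p=-H_z(z,p)-\nabla\ell(z,t).
\end{equation}
For a constraint of order one, let $\kappa^j(z,p,t)$ be the derivative of $\nabla h^j(z)\cdot H_p(z,p)$ along \eqref{eq:free}, and let $\beta^j=-\nabla h^j\cdot H_{pp}\nabla h^j$. The function $\kappa^j$ is continuous, and locally Lipschitz in $(z,p)$. By \eqref{eq:Hpp}, $\beta^j>0$ for $z\in\Xi\cap\{h^j=0\}$. On a subinterval of $(0,T)$ where no other constraint is active, $p$ is continuous and
\begin{equation}\label{eq:eta2}
\ddot\eta^j=\kappa^j(\gamma,p,t)-\beta^j(\gamma,p)\,\dot\nu^j .
\end{equation}
We say that $\gamma$ \emph{slides} on $[s,r]\subset(0,T)$ if $\gamma(t)$ is simple for all $t\in[s,r]$. The active index $j$ is then constant, and by \eqref{eq:eta2} the pair $(\gamma,p)$ solves
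\begin{equation}\label{eq:slide}
\dot z=H_p,\qquad \dot p=-H_z-\nabla\ell+\frac{\kappa^j}{\beta^j}\nabla h^j .
\end{equation}
The right hand sides of \eqref{eq:free} and \eqref{eq:slide} are locally Lipschitz in $(z,p)$.

\begin{lemma}\label{le:p0}
There is a Borel map $p_0$ such that, for almost every $z\in\Xi^\circ$, every $\gamma\in\Gamma^{\rm opt}[z]$ satisfies $p(0)=p_0(z)$.
\end{lemma}

\begin{proof}
Let $\mathcal G_k$ be the set of pairs $(z,p)$ such that $u(z,0)<\infty$ and
\[
u(z+v,0)\le u(z,0)+p\cdot v+k|v|^2\qquad\text{for all }|v|\le1/k .
\]
These sets increase with $k$, and they are Borel because $u$ is lower semicontinuous. By \eqref{eq:up0}, their union contains all the pairs $(\gamma(0),p(0))$. Two elements of $\mathcal G_k$ with $|z-z'|\le1/k$ satisfy $(p-p')\cdot(z-z')\le2k|z-z'|^2$. Thus $z\mapsto2kz-p$ is locally a monotone multivalued map, and such a map takes at most one value outside a null set \cite{AA}. Over the complement of a Borel null set, $\bigcup_k\mathcal G_k$ is therefore the graph of a Borel map, which we extend by zero.
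\end{proof}

\subsection{Merging properties}

The following two propositions are the core of the paper.

\begin{proposition}\label{pr:merge}
Let $w$ be a Borel map on a Borel set $A\subset\Xi^\circ$. Suppose that each $z\in A$ comes with a trajectory $\gamma\in\Gamma^{\rm opt}[z]$ which is free up to some time $s\in(0,T)$, and that one of the following holds throughout $A$:
\begin{itemize}
\item[(a)] $\gamma(s)$ is a multiple point, and $w(z)=(s,\gamma(s))$;
\item[(b)] $\gamma$ slides on $[s,r]$ for some rational $r\in(s,T)$, and $w(z)=(r,\gamma(r),p(r))$.
\end{itemize}
Then, under any absolutely continuous probability on $A$, the conditional law of $z$ given $w(z)$ is almost surely atomless.
\end{proposition}

\begin{proposition}\label{pr:nondeg}
For almost every $z\in\Xi^\circ$, the following holds. If $\gamma\in\Gamma^{\rm opt}[z]$ is free up to $s\in(0,T)$ and $\gamma(s)$ is simple, with active index $j$, then $\kappa^j(\gamma(s),p(s),s)>0$.
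\end{proposition}

We first give a criterion for the absence of atoms.

\begin{lemma}\label{le:crit}
Let $w$ be a Borel map from a Borel set $A\subset\R^N$ to a Euclidean space. Suppose that $A$ is a countable union of sets, not necessarily measurable, each of which carries maps $\zeta$ and $\hat\lambda$, with values in $\R^k$ and $\R^{N-k}$ for some $k<N$, such that
\[
|w(z)-w(z')|\le C|\zeta(z)-\zeta(z')|,\qquad |z-z'|\le C|\zeta(z)-\zeta(z')|+C|\hat\lambda(z)-\hat\lambda(z')| .
\]
Then the conclusion of Proposition \ref{pr:merge} holds.
\end{lemma}

\begin{proof}
Let $(m_w)$ be the conditional laws and $A'=\{z\in A:m_{w(z)}(\{z\})>0\}$. This set is Borel and meets each fiber of $w$ in a countable set. It is enough to show that $A'$ is Lebesgue negligible.

On one of the given sets, $z=\Psi(\zeta(z),\hat\lambda(z))$ and $w(z)=W(\zeta(z))$, for Lipschitz maps $\Psi$ and $W$ which we extend to $\R^N$ and $\R^k$. The part of $A'$ in this set is contained in $\Psi(D)$, where
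\[
D=\{(\zeta,\hat\lambda):\Psi(\zeta,\hat\lambda)\in A',\ w(\Psi(\zeta,\hat\lambda))=W(\zeta)\}
\]
is Borel. For fixed $\zeta$, the map $\Psi(\zeta,\cdot)$ takes countably many values on the section of $D$, so its derivative vanishes almost everywhere on this section. By Fubini's theorem, the Jacobian of $\Psi$ vanishes almost everywhere on $D$. The area formula shows that $\Psi(D)$ is negligible.
\end{proof}

\paragraph{Notation.}
Near $\bar z\in\partial\Xi$, we complete $x=(h^j_i)_{j\in I(\bar z),\,i<c_j}\in\R^c$ into a chart $(x,y)$. The components of a costate in this chart are $(\lambda,\pi)\in\R^c\times\R^{N-c}$. Thus $\Sigma(\bar z)=\{x=0\}$, $\dot x=\partial_\lambda H$ along optimal trajectories, and for a costate $p$ at $z$,
\[
p\cdot(z'-z)=\lambda\cdot(x'-x)+\pi\cdot(y'-y)+O(|z'-z|^2).
\]

In both proofs below, each initial state comes with a trajectory and a contact time $s$. We split the set of initial states into countably many \emph{pieces}, not necessarily measurable, as follows. On a piece, $I(\gamma(s))$ and the $c_j$ are fixed. The norms $\|\gamma\|_\infty$, $\|p\|_\infty$ and the constant of Proposition \ref{pr:upper} have a common bound. Finally, the points $(s,\gamma(s),p(s))$ lie in one ball, taken from a countable base. This ball is so small that Proposition \ref{pr:upper} applies to any two of the points, and that one chart and one application of the implicit function theorem serve for all of them. Constants may depend on the piece, and primes refer to a second element of the piece.

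\begin{proof}[Proof of Proposition \ref{pr:merge}]
\emph{Case (a).} If $j$ is active at time $s$ and $q_j\ge2$, then $h^j_1(\gamma(s))=\dot\eta^j(s)=0$, so $c_j\ge2$. Since $\gamma(s)$ is multiple, it follows that $c\ge2$.

Fix a piece. Let $(0,y,\lambda,\pi)$ be the coordinates of $(\gamma(s),p(s))$, and put
\[
E=H(0,y,\lambda,\pi),\qquad X=(s,y),\qquad X^*=(-E,\pi).
\]
Write \eqref{eq:up1} for two elements of the piece, in both orders, and add the inequalities. The values of $u$ cancel, and the two integrals of $\ell$ add up to $O(|s-s'||y-y'|)$. We obtain
\begin{equation}\label{eq:mono}
(X^*-X^{*\prime})\cdot(X-X')\le C|X-X'|^2 .
\end{equation}
Following Minty, set $\zeta=X^*-(C+1)X\in\R^{N-c+1}$. By \eqref{eq:mono}, $|X-X'|\le|\zeta-\zeta'|$. Hence $s,y,E,\pi$, and in particular $w$, are Lipschitz functions of $\zeta$ on the piece.

We claim that one component $\lambda_k$ of $\lambda$ is a Lipschitz function of $\zeta$ and of the vector $\hat\lambda\in\R^{c-1}$ of the other components. Splitting the piece if necessary, we are in one of two situations.
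\begin{itemize}
\item For some $k$, $\partial_{\lambda_k}H\ne0$ on the piece. We solve $H=E$ for $\lambda_k$.
\item $\partial_\lambda H=0$ on the piece, that is, $\dot x(s)=0$. Then $c_j=q_j$ for every active $j$, since otherwise the time derivative of $h^j_{c_j-1}(\gamma)$ would be $h^j_{c_j}(\gamma(s))\ne0$. Let $\lambda_k$ be dual to one of the coordinates $h^j_{q_j-1}$. By \eqref{eq:Hpp}, $\partial^2_{\lambda_k}H=-a_j\cdot L_{\alpha\alpha}^{-1}a_j<0$. We solve $\partial_{\lambda_k}H=0$ for $\lambda_k$.
\end{itemize}
This proves the claim, so $(s,\gamma(s),p(s))$ is a Lipschitz function of $(\zeta,\hat\lambda)$. So is $z$, which is recovered by solving \eqref{eq:free} backward. Since $c-1\ge1$, Lemma \ref{le:crit} applies.

\emph{Case (b).} We form the pieces with the contact time $r$ in place of $s$, and we may suppose that $r$ is constant on each. Here $c=1$. Let $(0,y,\lambda,\pi)$ be the coordinates of $(\gamma(r),p(r))$. As above, \eqref{eq:up1} gives $(\pi-\pi')\cdot(y-y')\le C|y-y'|^2$, so $y$ and $\pi$ are Lipschitz functions of $\zeta=\pi-(C+1)y\in\R^{N-1}$. The same is true of $\lambda$, because $\partial_\lambda H=\dot\eta^j(r)=0$ and $\partial_\lambda^2H<0$. Thus $w$ is a Lipschitz function of $\zeta$.

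We recover $z$ by solving \eqref{eq:slide} backward from $r$ to $s$, and then \eqref{eq:free} from $s$ to $0$. Hence $z$ is a Lipschitz function of $(\zeta,s)$, and Lemma \ref{le:crit} applies with $\hat\lambda=s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:nondeg}]
We have $\eta^j(s)=\dot\eta^j(s)=0$ and $\eta^j\ge0$, and $\ddot\eta^j=\kappa^j(\gamma,p,t)$ on $[0,s]$. Hence $\kappa^j\ge0$ at time $s$. Consider the initial states for which it vanishes for some $\gamma$ and $s$, and fix a piece of this set. We show that the piece has outer measure zero.

On the piece, the pairs $(\gamma,p)$ are uniformly Lipschitz on $[0,s]$. By the continuity of $\kappa^j$, there is a function $\omega(\eps)\in(0,1]$, tending to $0$ with $\eps$, such that $|\ddot\eta^j|\le\omega(\eps)$ on $[s-\eps,s]$ for small $\eps$. Set $\varrho=\eps\sqrt{\omega(\eps)}$. Fix $t\in\eps\mathbb N$ and consider the elements with $t\le s<t+\eps$. For these, the coordinates $(x,y,\lambda,\pi)$ of $(\gamma(t),p(t))$ satisfy
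\[
0\le x\le\varrho^2,\qquad|\partial_\lambda H(x,y,\lambda,\pi)|=|\dot\eta^j(t)|\le\varrho .
\]
Adding \eqref{eq:up2} for two such elements gives
\[
(\pi-\pi')\cdot(y-y')\le C|y-y'|^2+C\varrho^2 .
\]
With $\zeta=\pi-(C+1)y$, we deduce that $|y-y'|+|\pi-\pi'|\le C(|\zeta-\zeta'|+\varrho)$. Since $\partial^2_\lambda H\le-1/C$, the same bound holds for $|\lambda-\lambda'|$. Solving \eqref{eq:free} backward, we find
\[
|\gamma(0)-\gamma'(0)|\le C(|\zeta-\zeta'|+\varrho).
\]
The parameter $\zeta$ ranges over a bounded subset of $\R^{N-1}$. These initial states are therefore covered by $C\varrho^{1-N}$ balls of radius $C\varrho$, whose total volume is at most $C\varrho$. There are at most $1+T/\eps$ values of $t$, so the outer measure of the piece is at most $C\sqrt{\omega(\eps)}$. Let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We use the following standard fact. All random variables take values in Polish spaces.

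\begin{lemma}\label{le:rand}
Let $X$ be a random variable and $f$ a Borel map such that the conditional law of $X$ given $f(X)$ is almost surely atomless. Let $(f',\omega)$ be a pair of random variables such that $f'$ has the law of $f(X)$. There is a Borel map $\omega^*$ such that $(f(X),\omega^*(X))$ has the law of $(f',\omega)$.
\end{lemma}

\begin{proof}
After a Borel injection, we may suppose that $X$ is real. Its conditional distribution function given $f(X)$, evaluated at $X$, is a Borel function $U$ of $X$. It is uniform on $[0,1]$ and independent of $f(X)$. By \cite[Lemma 3.22]{Kal}, there is a Borel map $K$ such that $K(a,\cdot)$ sends the uniform law to the conditional law of $\omega$ given $f'=a$. Take $\omega^*(X)=K(f(X),U)$.
\end{proof}

\paragraph{Step 1: the common part of the trajectories.}
Disintegrate $\mu=\int\mu_z\,dm_0(z)$ with respect to $e_0$. After discarding an $m_0$-negligible Borel set, we may suppose that $z\in\Xi^\circ$, that $\mu_z$ is concentrated on $\Gamma^{\rm opt}[z]$, and that the conclusions of Lemma \ref{le:p0} and Proposition \ref{pr:nondeg} hold at $z$. Let $(Z_z,P_z)$ be the maximal solution of \eqref{eq:free} issued from $(z,p_0(z))$. Define the Borel functions
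\begin{align*}
\tau(\gamma)&=T\wedge\inf\Big\{t:\ \gamma(t)\text{ is multiple, or }\int_0^t\one_{\partial\Xi}(\gamma(s))\,ds>0\Big\},\\
\theta(z)&=\mu_z\text{-ess inf }\tau .
\end{align*}
Before $\tau(\gamma)$, only constraints of order one can be active, and only on a negligible set of times. By Proposition \ref{pr:pmp}, $\gamma\in\Gamma^{\rm opt}[z]$ is thus free up to $\tau(\gamma)$. Consequently, $(\gamma,p)=(Z_z,P_z)$ on $[0,\theta(z)]$ for $\mu_z$-almost every $\gamma$. If $\theta(z)=T$, then $\mu_z$ is the Dirac mass at $Z_z$, and we set $\Phi(z)=Z_z$.

Suppose now that $\theta=\theta(z)<T$. Then $Z_z(\theta)\in\partial\Xi$. Otherwise, almost all the trajectories would follow $Z_z$ in $\Xi^\circ$ for a fixed additional time, contrary to the definition of $\theta$. In particular $\theta>0$. Let $A_1$ be the set of $z$ for which $Z_z(\theta)$ is multiple, and $A_2$ the set for which it is simple.

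Let $z\in A_2$, with active index $j$. By Proposition \ref{pr:nondeg}, $\kappa^j>0$ at time $\theta$. Hence $Z_z$ stays in $\Xi^\circ$ on some interval $(\theta,\theta+\eps]$, with $\eps$ depending only on $z$. Let $\gamma\in\Gamma^{\rm opt}[z]$ satisfy $\tau(\gamma)\ge\theta$. By \eqref{eq:eta2}, near $\theta$, the function $\eta^j$ is strictly convex on every interval where it is positive. It cannot therefore be positive between two zeros close to $\theta$. So either $\gamma$ slides on some interval $[\theta,r]$ with $r>\theta$, or $\eta^j>0$ just after $\theta$. In the second case $\gamma$ follows $Z_z$ up to $\theta+\eps$, and $\tau(\gamma)\ge\theta+\eps$. By the definition of $\theta$, the first case has positive probability. Let $r(z)\in(\theta,T)$ be the first rational number, in a fixed enumeration, such that
\begin{equation}\label{eq:pos}
\mu_z\{\gamma\text{ slides on }[\theta(z),r(z)]\}>0 .
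\end{equation}
The function $r$ is Borel.

We treat $A_1$ and $A_2$ separately, assuming that they have positive mass. Probabilities refer to $\mu$ conditioned on $z=\gamma(0)\in A_i$. In each case we define a label $w(z)$ and a time $\sigma(\gamma)\ge\theta(z)$, and we record the future of the trajectory in
\[
\omega=\big(w(z),\ \sigma,\ \gamma^+\big),\qquad \gamma^+(t)=\gamma(\max(t,\sigma)).
\]
Our aim is to find a Borel map $\omega^*(z)=(w(z),\sigma^*(z),\gamma^*(z))$ such that
\begin{equation}\label{eq:goal}
\omega^*\text{ has the law of }\omega,\qquad\text{and}\qquad\sigma^*\ge\theta\ \text{ almost surely.}
\end{equation}

\paragraph{Step 2: multiple contacts.}
On $A_1$, take $w(z)=(\theta,Z_z(\theta))$ and $\sigma=\theta$. By Proposition \ref{pr:merge}(a), Lemma \ref{le:rand} applies with $X=z$, $f=w$ and $f'=w(z)$. It gives \eqref{eq:goal}, with $\sigma^*=\theta$ and $\gamma^*(\theta)=Z_z(\theta)$.

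\paragraph{Step 3: simple contacts.}
For $z\in A_2$, let $(S,Q)$ solve \eqref{eq:slide} with the value $(Z_z(\theta),P_z(\theta))$ at time $\theta$. By \eqref{eq:pos}, it exists up to $r=r(z)$ and coincides on $[\theta,r]$ with $(\gamma,p)$ for some optimal $\gamma$ which is free up to $\theta$. Set $w(z)=(r,S(r),Q(r))$. By backward uniqueness for \eqref{eq:slide}, the curve $S$ is determined by $w$, and we denote it by $S_w$. Define the exit time
\[
\sigma(\gamma)=\max\{t\in[\theta,r]:\gamma=S_w\text{ on }[\theta,t]\}.
\]
By \eqref{eq:pos}, $\mathbb P(\sigma=r\mid z)>0$.

By Proposition \ref{pr:merge}(b), the law of $z$ given $w$ is atomless. Since $(w,\theta)$ determines $z$, the distribution function $\Theta_w$ of $\theta$ given $w$ is continuous. Put
\[
U=\Theta_w(\theta),\qquad Y=\Theta_w(\sigma),\qquad M_w(a)=\mathbb P(Y\le a\mid w).
\]
Given $w$, the variable $U$ is uniform. Moreover $Y\ge U$, and $Y=1$ when $\sigma=r$. Since $U$ and $w$ are functions of $z$, for almost every $w$ we have
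\begin{equation}\label{eq:slack}
M_w(a)\le\mathbb P(U\le a,\ \sigma<r\mid w)<a\qquad\text{for all }a\in(0,1).
\end{equation}

This strict inequality leaves room to serve the agents in batches. For $a\in(0,1)$, let $D_w(a)$ be the largest dyadic interval $(a_1,a_2]\subset(0,1]$ which contains $a$ and satisfies $M_w(a_2)\le a_1$. It exists by \eqref{eq:slack} and the right continuity of $M_w$. These intervals form a countable partition of $(0,1)$, which depends on $w$ in a Borel way.

On an enlarged probability space, take an independent uniform variable $U'$ and set
\[
V=(1-U')M_w(Y^-)+U'M_w(Y).
\]
Given $w$, the variable $V$ is uniform, and $V\le M_w(Y)$. If $D_w(V)=(a_1,a_2]$, then $M_w(Y)\ge V>a_1\ge M_w(a_2)$. Therefore
\begin{equation}\label{eq:late}
\Theta_w(\sigma)>\sup D_w(V)\qquad\text{almost surely.}
\end{equation}

The variables $f(z)=(w,D_w(U))$ and $f'=(w,D_w(V))$ have the same law. The law of $z$ given $f(z)$ is still atomless, because $D_w(U)$ takes countably many values. Lemma \ref{le:rand} provides $\omega^*(z)$ such that $(f(z),\omega^*(z))$ has the law of $(f',\omega)$. Its first component is then $w(z)$, and \eqref{eq:late} gives
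\[
\Theta_w(\sigma^*)>\sup D_w(U)\ge\Theta_w(\theta).
\]
Hence $\sigma^*>\theta$, which proves \eqref{eq:goal}. The equality of laws also gives $\sigma^*\le r$ and $\gamma^*(\sigma^*)=S_w(\sigma^*)$ almost surely.

\paragraph{Step 4: conclusion.}
For almost every $z\in A_1\cup A_2$, define a continuous curve by
\[
\Phi(z)=Z_z\ \text{ on }[0,\theta],\qquad \Phi(z)=S_w\ \text{ on }(\theta,\sigma^*),\qquad\Phi(z)=\gamma^*\ \text{ on }[\sigma^*,T].
\]
The middle part is absent on $A_1$. On the remaining null set, let $\Phi(z)$ be the constant curve at $z$. The map $\Phi$ is Borel.

Up to time $\sigma^*$, $\Phi(z)$ coincides with an optimal trajectory. On $A_2$, this follows from \eqref{eq:pos} and $\sigma^*\le r$. The identity $J_\sigma(\gamma^+)=u(\gamma^+(\sigma),\sigma)$ is a Borel condition on $\omega$ which holds almost surely, so it holds for $\omega^*$ too. By dynamic programming, $\Phi(z)$ is optimal.

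Finally, fix $t$ and a bounded Borel function $\varphi$. Give $\varphi(Z_z(t))$ and $\varphi(S_w(t))$ the value $0$ where the curves are not defined. Since $\sigma\ge\theta$, almost surely
\[
\varphi(\gamma(t))=\Big[\one_{t<\theta}\,\varphi(Z_z(t))+\one_{\theta\le t}\,\varphi(S_w(t))\Big]+\one_{\sigma\le t}\Big[\varphi(\gamma^+(t))-\varphi(S_w(t))\Big].
\]
The first term is a function of $z$ and the second is a function of $\omega$. Since $\sigma^*\ge\theta$, the same formula holds for $\varphi(\Phi(z)(t))$, with $\omega^*$ in place of $\omega$. By \eqref{eq:goal}, the two expectations are equal. Summing over $A_1$, $A_2$ and $\{\theta=T\}$, we obtain $(e_t\circ\Phi)\sharp m_0=e_t\sharp\mu$. \qed

\begin{remark}
Two optimal trajectories issued from $\Xi^\circ$ which meet at a time $t\in(0,T)$ have the same velocity there. Indeed, their concatenation is optimal, hence $C^1$ by Proposition \ref{pr:pmp}. The curves $\Phi(z)$ thus solve one and the same closed loop equation. Section \ref{sec:ex} shows that they need not form a flow.
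\end{remark}

\section{Mean field games with state constraints}\label{sec:mfg}

\subsection{Setting and notation}

Spaces of probability measures carry the narrow topology.

\begin{assumption}\label{as:mfg}
The functions $(m,z)\mapsto F[m](z)$ and $(m,z)\mapsto G[m](z)$ are bounded and continuous on $\cP(\Xi)\times\R^N$. On each ball, the $C^{1,1}$ norms of $F[m]$ and $G[m]$ are bounded uniformly in $m$.
\end{assumption}

For $\mu\in\cP(\Gamma)$, set $m^\mu(t)=e_t\sharp\mu$ and
\begin{equation}\label{eq:Jmu}
J^\mu=J_0+K^\mu,\qquad K^\mu(\gamma)=\int_0^TF[m^\mu(t)](\gamma(t))\,dt+G[m^\mu(T)](\gamma(T)).
\end{equation}
The curve $m^\mu$ is continuous. By the Arzel\`a--Ascoli theorem, so is $(z,t)\mapsto\nabla F[m^\mu(t)](z)$. Hence the running and terminal costs of $J^\mu$ satisfy Assumption \ref{as:cost}.

\begin{definition}
A relaxed equilibrium for $m_0$ is a measure $\mu\in\cP(\Gamma)$ such that $e_0\sharp\mu=m_0$ and $\mu$-almost every trajectory is optimal for $J^\mu$. It is pure if $\mu=\Phi\sharp m_0$ for a Borel map $\Phi$ with $\Phi(z)(0)=z$.
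\end{definition}

\begin{remark}
In \cite{CC,AMMT2,Ach}, every trajectory in the support of $\mu$ is required to be optimal. The two definitions agree when the optimal trajectories issued from the support of $m_0$ form a closed set. This is the closed graph property proved in these papers, under their respective assumptions.
\end{remark}

\subsection{Existence of pure equilibria}

\begin{theorem}\label{th:mfg}
Suppose that Assumptions \ref{as:dyn}, \ref{as:cost} and \ref{as:mfg} hold. Let $m_0\in\cP(\Xi)$ be absolutely continuous, with $u(z,0)<\infty$ for $m_0$-almost every $z$. Then there exists a pure equilibrium. Moreover, for every relaxed equilibrium $\mu$, there is a pure equilibrium $\mu^*$ such that $m^{\mu^*}(t)=m^\mu(t)$ for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
The condition on $u$ says that almost every agent has an admissible trajectory, which is necessary. It always holds in the examples of Remark \ref{rem:ex}, since an agent starting in $\Omega$ can come to rest before reaching $\partial\Omega$. The function $u(\cdot,0)$ need not be integrable.
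\end{remark}

\begin{proof}
Let $\mu$ be a relaxed equilibrium. Apply Theorem \ref{th:main} to the cost $J^\mu$, and set $\mu^*=\Phi\sharp m_0$. Then $m^{\mu^*}=m^\mu$, hence $J^{\mu^*}=J^\mu$, and $\mu^*$ is a pure equilibrium.

It remains to find one relaxed equilibrium. We use the classical fixed point argument on measures with a prescribed marginal, see \cite{Mas,Bal}. Let $M$ be a bound for all the $|K^\mu|$, and set $R(\gamma)=J_0(\gamma)-u(\gamma(0),0)\ge0$. Every trajectory which is optimal for some $J^\mu$ satisfies $R\le2M$. Consider the convex set
\[
\cM=\{\mu\in\cP(\Gamma):e_0\sharp\mu=m_0,\ R\le2M\ \ \mu\text{-almost everywhere}\}.
\]
For each $\mu\in\cP(\Gamma)$, a measurable selection of $J^\mu$-optimal trajectories sends $m_0$ to an element of $\cM$. In particular $\cM$ is not empty.

By Lusin's theorem, there are compact sets $D_k$ with $m_0(D_k)\to1$ on which $u(\cdot,0)$ is finite and continuous. The sets $\Gamma_k=\{\gamma:\gamma(0)\in D_k,\ R(\gamma)\le2M\}$ are compact, and $\mu(\Gamma_k)=m_0(D_k)$ for all $\mu\in\cM$. It follows that $\cM$ is tight and closed, hence compact. The function $R_k$ equal to $R$ on $\Gamma_k$ and to $2M$ elsewhere is bounded and lower semicontinuous, and $\int R_k\,d\mu\to\int R\,d\mu$ uniformly on $\cM$. Thus $\mu\mapsto\int R\,d\mu$ is lower semicontinuous on $\cM$. Since $(\mu,\gamma)\mapsto K^\mu(\gamma)$ is bounded and continuous, $(\mu,\hat\mu)\mapsto\int K^\mu d\hat\mu$ is continuous. The map
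\[
\mu\longmapsto\operatorname*{argmin}_{\hat\mu\in\cM}\int(R+K^\mu)\,d\hat\mu
\]
therefore has nonempty convex values and a closed graph. By the Kakutani--Glicksberg theorem \cite{Gli}, it has a fixed point $\mu$.

Let $u^\mu$ be the value function of $J^\mu$. We have $(R+K^\mu)(\gamma)\ge(u^\mu-u)(\gamma(0),0)$, with equality exactly when $\gamma$ is optimal for $J^\mu$. The right hand side is bounded, and a measurable selection achieves it. Hence equality holds $\mu$-almost everywhere, and $\mu$ is a relaxed equilibrium.
\end{proof}

Consider now $k\ge2$ players whose initial states are independent with law $m_0$. Each player chooses a trajectory as a Borel function of her own initial state. She pays \eqref{eq:Jmu}, with $m^\mu(t)$ replaced by the empirical measure of the other players, and minimizes her expected cost given her initial state. These are the distributed open loop strategies studied, without state constraints, by Fischer and Silva \cite{FS}.

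\begin{corollary}
Under the assumptions of Theorem \ref{th:mfg}, for every $k\ge2$, this game has a symmetric Nash equilibrium in pure strategies.
\end{corollary}

\begin{proof}
The coupling $F_k[m]=\int F\big[\frac1{k-1}\sum_{i<k}\delta_{z_i}\big]\,dm(z_1)\cdots dm(z_{k-1})$ and the analogous $G_k$ satisfy Assumption \ref{as:mfg}. Let $\mu=\Phi\sharp m_0$ be a pure equilibrium for these couplings. If the other players use $\Phi$, the expected cost of a trajectory is $J^\mu$, so $\Phi$ is a best response.
\end{proof}

\section{A one dimensional example}\label{sec:ex}

We show that Theorem \ref{th:mfg} cannot be deduced from uniqueness of optimal trajectories, and that it depends on absolute continuity. The agents control their acceleration in $\overline\Omega=[0,\infty)$. The state is $z=(x,v)$, and we take $T=2$, $L=\frac12\alpha^2$, $\ell=24x$ and $F=0$.

\begin{proposition}\label{pr:ex}
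Each of the following occurs for a suitable smooth and bounded terminal cost $g+G[m]$, with $G$ satisfying Assumption \ref{as:mfg} and monotone in the sense of Lasry and Lions, and for a suitable $m_0$ with compact support in $\Xi^\circ$.
\begin{enumerate}
\item The measure $m_0$ has a smooth density. In every relaxed equilibrium, each agent has a continuum of optimal trajectories, $m(1)=\delta_{(0,0)}$, and $m(2)$ has a smooth density.
\item The measure $m_0$ gives no mass to any Lipschitz curve. Relaxed equilibria exist, but none of them is pure.
\end{enumerate}
\end{proposition}

\begin{remark}
In the first case, no map sends $m(1)$ to $m(2)$, so the maps $\Phi_t$ in \eqref{eq:pure} cannot come from a flow. The second case has no counterpart without constraints. There, the initial costate determines the trajectory, and the exceptional set in Lemma \ref{le:p0} is covered by countably many Lipschitz hypersurfaces.
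\end{remark}

\begin{proof}
\emph{Step 1: landing arcs.} Write $\mathcal A(\xi)=\int(\frac12\ddot\xi^2+24\xi)\,dt$. For $0<\tau<k$, the curve
\[
\xi_z(t)=k(\tau-t)_+^3-(\tau-t)_+^4,\qquad t\ge0,
\]
is nonnegative and starts from $z=(k\tau^3-\tau^4,\ 4\tau^3-3k\tau^2)$. Conversely, if $x>0$, then $\tau$ is the only positive root of $\tau^4=v\tau+3x$, and this root is simple. Thus $(\tau,k)$ are smooth coordinates on $\{x>0\}$.

The measure $\xi_z^{(4)}+24=6k\delta_\tau+24\,\one_{t>\tau}$ is nonnegative and carried by $\{\xi_z=0\}$. If $\xi\ge0$ starts from $z$ and vanishes for large $t$, integration by parts therefore gives
\begin{equation}\label{eq:land}
\mathcal A(\xi)\ge\mathcal C(z)+\frac12\int|\ddot\xi-\ddot\xi_z|^2dt,\qquad\text{where }\mathcal C(z)=\mathcal A(\xi_z).
\end{equation}
The function $\mathcal C$ is smooth.

\emph{Step 2: prescribed end points.} Let $\mathcal R(x,v)=(x,-v)$. Let $D$ be a small closed disc centered at $z_*=(1,-2)$, the point with $\tau=1$ and $k=2$. We claim that if $z,z'\in D$ and $\xi\ge0$ joins $z$ to $\mathcal Rz'$ on $[0,2]$, then $\mathcal A(\xi)\ge\mathcal C(z)+\mathcal C(z')$, with equality if and only if
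\begin{equation}\label{eq:opt}
\tau(z)+\tau(z')\le2\qquad\text{and}\qquad\xi(t)=\xi_z(t)+\xi_{z'}(2-t).
\end{equation}
Indeed, a minimizer which does not vanish would be the solution of $\xi^{(4)}=-24$ with these end points. For $z=z'=z_*$, this solution is $-(t-1)^4+3(t-1)^2-1$. It is negative at $t=1$, and this persists if $D$ is small. Every minimizer thus passes through the state $(0,0)$. The claim follows by applying \eqref{eq:land} to its two parts, extended by zero.

\emph{Step 3: the equilibria.} Let $D'$ be the concentric disc of half the radius. Choose a smooth bounded $g$ such that
\[
g\circ\mathcal R=-\mathcal C\ \text{ on }D',\qquad g\circ\mathcal R\ge-\mathcal C\ \text{ on }D,\qquad g\circ\mathcal R>\max_D\mathcal C\ \text{ outside }D.
\]
By Step 2, $J_0\ge\mathcal C(z)$ for all trajectories issued from $z\in D'$. Equality requires \eqref{eq:opt}, and it holds under \eqref{eq:opt} if $z'\in D'$.

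Let $m_0,m_1\in\cP(D')$ admit a coupling under which $\tau(z)+\tau(z')\le2$. Set $\bar m=\mathcal R\sharp m_1$ and $G[m]=\mathcal N*(m-\bar m)$, where $\mathcal N$ is a Gaussian kernel on $\R^2$. The law $\bar\mu$ of the curves \eqref{eq:opt} under this coupling is an equilibrium, since $G[\bar m]=0$. Let $\mu$ be any equilibrium, with final distribution $m$. Adding the inequalities $\int J^\mu d\mu\le\int J^\mu d\bar\mu$ and $\int J_0\,d\bar\mu\le\int J_0\,d\mu$, we get
\[
\int\mathcal N*(m-\bar m)\,d(m-\bar m)\le0,
\]
so $m=\bar m$. Hence the relaxed equilibria are exactly the laws of the curves \eqref{eq:opt} under the couplings of $m_0$ and $m_1$ which satisfy $\tau(z)+\tau(z')\le2$.

\emph{Step 4: choice of the measures.} For the first assertion, take $m_0=m_1$ with a smooth density supported in $D'\cap\{\tau<1\}$.

For the second, let $\tau$ be uniform on $[1-\eps,1+\eps]$ under both measures, with $\eps$ small. Under $m_1$, let $k$ be uniform on $[2-\eps,2+\eps]$ and independent of $\tau$. Under $m_0$, let $k=\psi(\tau)$, where $\psi$ is a continuous and nowhere approximately differentiable function with values in $[2-\eps,2+\eps]$. Such a function agrees with no Lipschitz function on a set of positive measure, so $m_0$ charges no Lipschitz curve.

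Since $\tau(z)+\tau(z')$ has mean $2$, the equilibria correspond to the couplings with $\tau(z')=2-\tau(z)$, and such couplings exist. Under any of them, $z$ is a function of $\tau(z')$. In a pure equilibrium, $k(z')$ would therefore be a function of $\tau(z')$. This contradicts the choice of $m_1$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Ach} Y. Achdou, \emph{State constrained optimal control problems with control on the acceleration. Applications to kinetic mean field games}, arXiv:2510.07332.
\bibitem{AMMT1} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, \emph{Deterministic mean field games with control on the acceleration}, NoDEA Nonlinear Differential Equations Appl. 27 (2020).
\bibitem{AMMT2} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, \emph{Deterministic mean field games with control on the acceleration and state constraints}, SIAM J. Math. Anal. 54 (2022), arXiv:2104.07292.
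\bibitem{AA} G. Alberti, L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999).
\bibitem{Bal} E. J. Balder, \emph{A unifying approach to existence of Nash equilibria}, Internat. J. Game Theory 24 (1995).
\bibitem{BH} J. F. Bonnans, A. Hermant, \emph{Second-order analysis for optimal control problems with pure state constraints and mixed control-state constraints}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{BS} J. F. Bonnans, A. Shapiro, \emph{Perturbation Analysis of Optimization Problems}, Springer, 2000.
\bibitem{CC} P. Cannarsa, R. Capuani, \emph{Existence and uniqueness for mean field games with state constraints}, in PDE Models for Multi-Agent Phenomena, Springer, 2018, arXiv:1711.01063.
\bibitem{CCC} P. Cannarsa, R. Capuani, P. Cardaliaguet, \emph{Mean field games with state constraints: from mild to pointwise solutions of the PDE system}, Calc. Var. Partial Differential Equations 60 (2021).
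\bibitem{Card} P. Cardaliaguet, \emph{Notes on mean field games}, lecture notes, 2010.
\bibitem{CJ} P. Cardaliaguet, C. Jimenez, \emph{Optimal transport with convex obstacle}, J. Math. Anal. Appl. 381 (2011).
\bibitem{Cav} F. Cavalletti, \emph{Optimal transport with branching distance costs and the obstacle problem}, SIAM J. Math. Anal. 44 (2012).
\bibitem{FS} M. Fischer, F. J. Silva, \emph{On the asymptotic nature of first order mean field games}, Appl. Math. Optim. 84 (2021).
\bibitem{GMS} J. Gianatti, F. Mierez, F. J. Silva, \emph{Approximation of deterministic mean field games with state constraints}, arXiv:2612.37710.
\bibitem{Gli} I. L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. 3 (1952).
\bibitem{Hag} W. W. Hager, \emph{Lipschitz continuity for constrained processes}, SIAM J. Control Optim. 17 (1979).
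\bibitem{HSS} W. He, X. Sun, Y. Sun, \emph{Modeling infinitely many agents}, Theoretical Economics 12 (2017).
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd edition, Springer, 2002.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).
\bibitem{Mas} A. Mas-Colell, \emph{On a theorem of Schmeidler}, J. Math. Econom. 13 (1984).
\bibitem{SM} S. Sadeghi Arjmand, G. Mazanti, \emph{Nonsmooth mean field games with state constraints}, arXiv:2110.15713.
\end{thebibliography}
}
\end{document}
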